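\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

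\title[A short proof of $\eps$-approximability in $L^p$]{A short proof of
$\eps$-approximability in $L^p$ \\ for uniformly rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E \subset \R^{n+1}$ be uniformly rectifiable of codimension $1$. We give a
short proof of the theorem of S.~Hofmann and O.~Tapiola that harmonic functions
in $\R^{n+1} \setminus E$ are $\eps$-approximable pointwise and in $L^p$,
$1<p<\infty$. Apart from textbook analysis, we use only the dyadic cubes and the
corona decomposition of G.~David and S.~Semmes. The proof also improves the
estimates: the approximating function $\varphi$ satisfies
$N_*(u-\varphi) \le \eps N_*u$ and
$\Cc(\nabla\varphi) \lesssim \eps^{-1} M(N_*u)$.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded harmonic function $u$, the measure $|\nabla u| \, dY$ need not be
a Carleson measure, even in the half-plane. For many purposes it is enough that
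$u$ is uniformly close to a function whose gradient does define one. This
property, called \emph{$\eps$-approximability}, originates in the work of
N.~Varopoulos \cite{Va} and J.~Garnett \cite{Ga}. B.~Dahlberg \cite{Da1}
established it in Lipschitz domains, and it later became a tool in the study of
elliptic measure \cite{KKPT}. S.~Hofmann, J.~M.~Martell and S.~Mayboroda
\cite{HMM1} proved it in the complement of any uniformly rectifiable (UR) set of
codimension $1$, and the converse is due to Garnett, M.~Mourgoglou and X.~Tolsa
\cite{GMT}. T.~Hyt\"onen and A.~Ros\'en \cite{HR} introduced an $L^p$ version in
the half-space. Hofmann and O.~Tapiola \cite{HT} extended it to UR sets, and
S.~Bortz and Tapiola \cite{BT} proved a converse for large $p$.

The purpose of this article is to give a short proof of the Hofmann--Tapiola
theorem. To state it, let $E \subset \R^{n+1}$ be UR and
$\Omega \coloneqq \R^{n+1} \setminus E$. We write $N_*$ for the non-tangential
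maximal operator (Section \ref{sec:cones}), $M$ and $M_\D$ for the
Hardy--Littlewood maximal operator on $E$ and its dyadic version, and
\[
  \Cc(\nabla\varphi)(x) \coloneqq \sup_{r>0} \frac{1}{r^n}
  \iint_{B(x,r) \cap \Omega} |\nabla\varphi|, \qquad x \in E.
\]
The functional $\Cc_\D$ of \cite{HT} is defined similarly, with dyadic Carleson
boxes in place of balls. Each box lies in a ball of comparable size centered at
$x$, so $\Cc_\D \lesssim \Cc$. We need nothing else about it.

\begin{defin}
  Let $\eps \in (0,1)$ and $p \in (1,\infty)$. A function $u$ on $\Omega$ is
  \emph{$\eps$-approximable in $L^p$} if some $\varphi \in BV_\loc(\Omega)$
  satisfies
  \[
    \|N_*(u-\varphi)\|_{L^p(E)} \lesssim \eps C_p \|N_*u\|_{L^p(E)}, \qquad
    \|\Cc(\nabla\varphi)\|_{L^p(E)} \lesssim D_{p,\eps} \|N_*u\|_{L^p(E)}.
  \]
  It is \emph{pointwise $\eps$-approximable} if some
  $\varphi \in BV_\loc(\Omega)$ satisfies, almost everywhere on $E$,
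  \[
    N_*(u-\varphi) \lesssim \eps M_\D(N_*u), \qquad
    \Cc_\D(\nabla\varphi) \lesssim D_\eps M(M_\D(N_*u)).
  \]
\end{defin}

\begin{theorem}[{\cite[Theorems 1.3 and 1.5]{HT}}]
  \label{thm:HT}
  If $E \subset \R^{n+1}$ is UR of codimension $1$, then for all
  $\eps \in (0,1)$ and $p \in (1,\infty)$, harmonic functions in $\Omega$ are
  $\eps$-approximable both pointwise and in $L^p$. One may take
  $D_\eps = \eps^{-2}$, $C_p = \|M_\D\|_{L^p \to L^p}$ and
  $D_{p,\eps} = C_p \|M\|_{L^p \to L^p} \, \eps^{-2}$.
\end{theorem}

What we prove is somewhat stronger:

\begin{theorem}
  \label{thm:main}
  Suppose that $E \subset \R^{n+1}$ is UR of codimension $1$, bounded or not,
  that $u$ is harmonic in $\Omega$ and that $\eps \in (0,1)$. Then there exists
  $\varphi \in BV_\loc(\Omega)$ such that for every $x \in E$
  \[
    N_*(u-\varphi)(x) \le \eps N_*u(x) \qquad \text{and} \qquad
    \Cc(\nabla\varphi)(x) \lesssim \frac{1}{\eps} M(N_*u)(x).
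  \]
\end{theorem}

Theorem \ref{thm:HT} follows at once, because $N_*u \le M_\D(N_*u)$ almost
everywhere, $\Cc_\D \lesssim \Cc$, $C_p \ge 1$ and $M$ is bounded on $L^p(E)$.
For bounded $u$ we recover the approximation theorem of \cite{HMM1}.

The only earlier proof of Theorem \ref{thm:HT} that we know is the one in
\cite{HT}, and it is built on \cite{HMM1}. It uses the bilateral corona
decomposition, the chord-arc property of sawtooth regions, the Carleson measure
estimate for $|\nabla u|^2 \dist(\cdot,E)$ and, through
\cite[Lemma 5.11]{HMM1}, the control of non-tangential maximal functions by
square functions in chord-arc domains. The last two are also the hypotheses of
the later treatment of bounded functions in \cite{HMM2}. We use none of these
results. Three observations take their place.
\begin{enumerate}
  \item[1)] An approximant that minimizes total variation does at least as well
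  in each ball as any competitor, up to a boundary term. So it suffices to
  estimate the total mass of one competitor per ball (Section
  \ref{sec:global}).
  \item[2)] The dyadic cubes split into trees that stay near a Lipschitz graph
  and on which $\inf_Q N_*u$ is essentially constant. The trees do not depend on
  $\eps$, and near their boundaries we can afford to take $\varphi = u$
  (Section \ref{sec:trees}).
  \item[3)] Over one tree, the vertical derivative of $u$ is a divergence plus
  an integrable error. This identity gives the square function bound we need,
  and it shows that $u$ is close to a dyadic martingale with integrable drift.
  Such a process is approximated by one that moves only when it has to
  (Sections \ref{sec:halfspace} and \ref{sec:onetree}).
\end{enumerate}

Several ingredients are borrowed. Dividing $\Omega$ according to the corona
decomposition is the strategy of \cite{HMM1}, and keeping $u$ itself where it
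oscillates strongly goes back to \cite{Ga}. Sorting cubes by the size of $N_*u$
is a variant of the principal cubes of \cite{HR,HT} and of the level set
decompositions in \cite{CMS}. We flatten graphs with the Dahlberg--Kenig--Stein
map \cite{Da2}. The integration by parts that follows is a known route to square
function bounds \cite{KP,JK}, and we normalize the equation as in \cite{DPP}.
The recursion in Section \ref{sec:halfspace} is the play operator of hysteresis
theory; see \cite{GL,Lo} for its relation to total and quadratic variation. For
dyadic martingales, the rate $1/\eps$ was obtained in \cite{HR} by a stopping
time argument. Finally, the comparison in 1) is the usual proof of upper density
bounds for perimeter minimizers.

\subsection{Notation}

\begin{enumerate}
  \item[$\bullet$] We set $\delta(X) \coloneqq \dist(X,E)$,
  $\sigma \coloneqq \Hc^n|_E$ and $\Delta(x,r) \coloneqq B(x,r) \cap E$. Here
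  $n \ge 1$, and $u$ is real-valued.
  \item[$\bullet$] A constant is \emph{structural} if it depends only on $n$,
  the ADR and UR constants of $E$ and the cone parameter $\kappa$ in
  \eqref{eq:cones}. All constants in $\lesssim$ and $\approx$ are structural.
  \item[$\bullet$] The concentric dilate of a ball or a Euclidean cube $I$ by a
  factor $a$ is $aI$, and the side length of a cube is $\ell(I)$.
\end{enumerate}

\subsection{UR sets, dyadic cubes and the corona decomposition}

A closed set $E$ is \emph{ADR} if $\sigma(\Delta(x,r)) \approx r^n$ for $x \in E$
and $0<r<\diam E$. It is \emph{UR} if, in addition, a fixed proportion of each
such $\Delta(x,r)$ lies in the image of an $n$-dimensional ball of radius $r$
under a map with uniformly bounded Lipschitz constant.

We use the dyadic cubes of \cite{DS1,DS2,Ch}. For each $k \in \Z$ there is a
partition $\D_k$ of $E$ into Borel sets, with $\D_{k+1}$ refining $\D_k$, such
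that every $Q \in \D_k$ satisfies
\[
  \Delta(z_Q,c_1\ell(Q)) \subset Q \subset \Delta(z_Q,C_1\ell(Q)), \qquad
  \ell(Q) \coloneqq 2^{-k},
\]
for some $z_Q \in E$ and structural constants $0 < c_1 \le 1 \le C_1$. Let $\D$
be the disjoint union of the $\D_k$. Thus a cube remembers its generation, and
for cubes $P \subset Q$ includes the requirement $\ell(P) \le \ell(Q)$. We write
$\D_Q \coloneqq \{P \in \D \colon P \subset Q\}$. If $E$ is bounded, we keep the
generations with $2^{-k} \gg \diam E$, for which $\D_k = \{E\}$. Since
$\sigma(\Delta(x,r)) \approx \min(r,\diam E)^n$ for all $r>0$, we have in all
cases
\begin{equation}
  \label{eq:ratio}
  \ell(Q)^n \lesssim \frac{r^n}{\sigma(\Delta(x,r))} \, \sigma(Q)
  \qquad \text{if } x \in E \text{ and } \ell(Q) \lesssim r.
\end{equation}
In particular, disjoint subcubes $Q_i$ of $R$ satisfy
$\sum_i \ell(Q_i)^n \lesssim \ell(R)^n$.

\begin{defin}
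  A \emph{tree} is a collection $\Tc \subset \D$ with a \emph{top}
  $Q(\Tc) \in \Tc$ such that $\Tc \subset \D_{Q(\Tc)}$, and $P \in \Tc$ whenever
  $Q \subset P \subset Q(\Tc)$ for some $Q \in \Tc$.
\end{defin}

Uniform rectifiability enters only through the next result.

\begin{theorem}[David--Semmes \cite{DS1,DS2}]
  \label{thm:corona}
  If $E$ is UR, then $\D$ can be partitioned into trees $\Sc$, called
  \emph{regimes}, with the following properties.
  \begin{enumerate}
    \item[(a)] For every $R \in \D$ we have
    $\sum_{\Sc \colon Q(\Sc) \subset R} \ell(Q(\Sc))^n \lesssim \ell(R)^n$.
    \item[(b)] For each $\Sc$ there is a set $\Sigma$, which in suitable
    orthonormal coordinates is the graph of a $1$-Lipschitz function on $\R^n$,
    such that $\dist(Q,\Sigma) \le \ell(Q)$ for all $Q \in \Sc$.
  \end{enumerate}
\end{theorem}

This is a weak form of the usual unilateral corona decomposition, which is
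recalled in the proof of \cite[Lemma 2.2]{HMM1}. We count each ``bad'' cube as a
regime by itself, with any hyperplane that meets it as $\Sigma$. For bounded $E$
we do the same with the cubes much larger than $\diam E$, which adds only a
geometric series to (a).

\subsection{Local $BV$}

For $f \in BV_\loc$, we denote by $\iint_O |\nabla f|$ the total variation of $f$
in the open set $O$. We use the standard compactness and lower semicontinuity
theorems \cite[Section 5.2]{EG}, and the fact that a smooth bi-Lipschitz change
of variables alters the total variation by a bounded factor. We also use the
product rule: if $G$ is a finite union of boxes and $\overline{G} \subset O$,
then
\begin{equation}
  \label{eq:product}
  \iint_{\R^{n+1}} |\nabla (f1_G)| \le \iint_O |\nabla f|
  + \|f\|_{L^\infty(O)} \Hc^n(\partial G).
\end{equation}

\subsection{Cones, Whitney cubes and neighbors}
\label{sec:cones}

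We set $N_*f(x) \coloneqq \sup_{\Gamma(x)} |f|$, where the \emph{cones}
$\Gamma(x) \subset \Omega$, $x \in E$, have the following property for some
$\kappa \ge 1$: for every $X \in \Omega$ there is $y \in E$ such that
\begin{equation}
  \label{eq:cones}
  \Delta(y,\delta(X)/\kappa) \subset \{x \in E \colon X \in \Gamma(x)\}
  \subset B(X,\kappa\delta(X)).
\end{equation}
The usual cones $\{X \colon |X-x| < (1+a)\delta(X)\}$, $a>0$, have this property.
So do the cones $\bigcup_{Q \ni x} \widehat{\mathbf{U}}_Q$ of \cite{HT}, to which
the exterior of a large ball is added when $E$ is bounded. Indeed, these cones
cover $\Omega$, and $\delta(X) \approx \ell(Q) \approx \dist(X,Q)$ on
$\widehat{\mathbf{U}}_Q$. We assume that $N_*f$ is always Borel, as it is in both
examples.

Partition $\Omega$ into half-open dyadic Whitney cubes $I$, chosen small enough
that $\delta \approx \ell(I)$ on $4I$ \cite[Chapter VI]{St}. The cubes $4I$ have
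bounded overlap. By \eqref{eq:product} and the interior gradient estimate, a
harmonic function $u$ satisfies
\begin{equation}
  \label{eq:onecube}
  \ell(I) \sup_{2I} |\nabla u| \lesssim \sup_{3I} |u| \qquad \text{and} \qquad
  \iint_{\R^{n+1}} |\nabla(u1_I)| \lesssim \ell(I)^n \sup_{3I} |u|.
\end{equation}
For each $I$, fix a cube $Q_I \in \D$ with $\ell(Q_I) = \ell(I)$ that contains a
point of $E$ nearest to the center of $I$. Each $Q \in \D$ arises from boundedly
many $I$.

\begin{defin}
  Two Whitney cubes are \emph{neighbors}, written $I \sim I'$, if
  $3I \cap 3I' \ne \emptyset$. Two cubes of $\D$ are \emph{neighbors}, written
  $P \sim Q$, if $L^{-1} \le \ell(P)/\ell(Q) \le L$ and
  $\dist(P,Q) \le L \min(\ell(P),\ell(Q))$. For a collection $\Ac$ of cubes of
  either kind, $\partial\Ac$ consists of the members of $\Ac$ that have a
  neighbor outside $\Ac$, and $\|\Ac\| \coloneqq \sum_{Q \in \Ac} \ell(Q)^n$.
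\end{defin}

Every cube has boundedly many neighbors, all of comparable size, and it is one
of them. We fix the structural constant $L$ so large that the following hold.
\begin{enumerate}
  \item[(N1)] If $I \sim I'$, then $Q_I \sim Q_{I'}$.
  \item[(N2)] If $X \in 3I$, there is $P \sim Q_I$ such that $X \in \Gamma(x)$
  for all $x \in P$.
  \item[(N3)] If $\Gamma(x)$ meets $I$, there is $P \sim Q_I$ such that
  $x \in P$.
\end{enumerate}
For (N2), take a cube $P \ni y$ of size comparable to $\ell(I)$ inside the
surface ball in \eqref{eq:cones}. For (N3), take $P \ni x$ with
$\ell(P) = \ell(I)$ and use the second inclusion in \eqref{eq:cones}.

\section{Stopping time trees}
\label{sec:trees}

We begin with a bound for the boundary of an arbitrary tree. Estimates of this
kind are familiar from \cite{DS2}.

\begin{lemma}
  \label{lem:boundary}
  Every tree $\Tc$ satisfies $\|\partial\Tc\| \lesssim \ell(Q(\Tc))^n$.
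\end{lemma}

\begin{proof}
  Let $R \coloneqq Q(\Tc)$ and suppose first that $\Tc = \D_R$. Put
  $d(x) \coloneqq \min(\ell(R),\dist(x,E \setminus R))$. A cube
  $P \in \partial\D_R$ has a neighbor that is either larger than $R$ or disjoint
  from $R$, so $d \lesssim \ell(P)$ on $P$. On the ball
  $\Delta(z_P,c_1\ell(P)/2) \subset P$ we also have $d \ge c_1\ell(P)/2$. Hence
  a point lies in these balls for boundedly many generations, and in at most one
  ball per generation. This gives
  $\sum_{P \in \partial\D_R} \sigma(P) \lesssim \sigma(R)$, and the claim
  follows from \eqref{eq:ratio}.

  In general, let $R_i$ be the maximal cubes of $\D_R \setminus \Tc$. They are
  disjoint and $\D_{R_i} \cap \Tc = \emptyset$. Suppose that $Q \in \Tc$ has a
  neighbor $P \notin \Tc$. If $P \notin \D_R$, then $Q \in \partial\D_R$.
  Otherwise $P \in \D_{R_i}$ for some $i$, and then $P \in \partial\D_{R_i}$.
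  Thus
  \[
    \|\partial\Tc\| \lesssim \|\partial\D_R\| + \sum_i \|\partial\D_{R_i}\|
    \lesssim \ell(R)^n + \sum_i \ell(R_i)^n \lesssim \ell(R)^n. \qedhere
  \]
\end{proof}

If $N_*u$ is not locally integrable, then $M(N_*u) \equiv \infty$ and Theorem
\ref{thm:main} holds with $\varphi = u$. From now on we assume that
$N_*u \in L^1_\loc(\sigma)$. For $Q \in \D$, let $\lambda(Q)$ be the least element
of $\{0\} \cup \{2^k \colon k \in \Z\}$ that is at least $\inf_Q N_*u$. Then
$\lambda(Q) \le 2\inf_Q N_*u$, and $\lambda$ can only increase when we pass to a
subcube. We define a locally bounded function $m$ on $\Omega$ by
\[
  m \coloneqq \tfrac12 \min_{P \sim Q_I} \lambda(P) \qquad
  \text{on the Whitney cube } I.
\]
By (N3) and (N2), respectively,
\begin{equation}
  \label{eq:m}
  N_*m \le N_*u \qquad \text{and} \qquad
  \sup_{3I} |u| \le \max_{P \sim Q_I} \lambda(P).
\end{equation}
Our goal is to approximate $u$ with pointwise error at most $\eps m$.

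Let $B = B(x,r)$ with $x \in E$. A Whitney cube $I$ that meets $2B$ has
$\ell(I) \lesssim r$. So we can fix a collection $\Rc \subset \D$ of cubes of one
common side length $\approx r$ such that, for all such $I$, each neighbor of
$Q_I$ is a subcube of a member of $\Rc$. We may assume that the members of $\Rc$
lie in $\Delta^* \coloneqq \Delta(x,Ar)$, with $A$ structural. We set
\[
  \Theta(B) \coloneqq r^n \fint_{\Delta^*} N_*u \, d\sigma \le r^n M(N_*u)(x).
\]

\begin{lemma}
  \label{lem:trees}
  For $B$ and $\Rc$ as above, the following hold.
  \begin{enumerate}
    \item[i)] $\iint_{2B \cap \Omega} m \, dY \lesssim r \Theta(B)$.
    \item[ii)] Let $s>0$ and let $\Qc$ consist of the subcubes of members of
    $\Rc$ with side length at least $s$. Then $\Qc$ can be partitioned into
    trees $\Tc$ such that each $\Tc$ lies in one regime, $\lambda$ takes a
    constant value $\lambda_\Tc$ on $\Tc$, and
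    \[
      \sum_\Tc \lambda_\Tc \, \ell(Q(\Tc))^n \lesssim \Theta(B).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  i) We have $m \le \inf_{Q_I} N_*u$ on $I$. By \eqref{eq:ratio}, the Whitney
  cubes of side length $2^{-k}$ that meet $2B$ contribute at most
  $C2^{-k}\Theta(B)$. Now sum over $2^{-k} \lesssim r$.

  ii) By the monotonicity of $\lambda$, the cubes of $\Qc$ on which $\lambda$
  takes a given value $\mu$ form a union of trees whose tops $P$ are disjoint.
  If $\mu>0$, these tops lie in $\Delta^* \cap \{N_*u > \mu/2\}$. Intersect each
  of these trees with the regimes. A nonempty intersection of two trees is a
  tree, and its top is the smaller of the two tops. By Theorem
  \ref{thm:corona}(a), the trees $\Tc$ obtained from the tree with top $P$
  therefore satisfy $\sum \ell(Q(\Tc))^n \lesssim \ell(P)^n$. By
  \eqref{eq:ratio},
  \[
    \sum_\Tc \lambda_\Tc \, \ell(Q(\Tc))^n
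    \lesssim \frac{r^n}{\sigma(\Delta^*)} \sum_{k \in \Z} 2^k
    \sigma(\Delta^* \cap \{N_*u > 2^{k-1}\}) \lesssim \Theta(B). \qedhere
  \]
\end{proof}

\section{Approximation in the half-space}
\label{sec:halfspace}

This section involves neither $E$ nor harmonic functions. Points of
$\R^{n+1}_+$ are written $(y,t)$. We fix a half-open cube $J_0 \subset \R^n$ and
let $J$ range over its dyadic subcubes. The parent of $J \ne J_0$ is
$\widehat{J}$, and
\[
  T_J \coloneqq J \times (0,\ell(J)], \qquad
  W_J \coloneqq J \times (\ell(J)/2,\ell(J)].
\]

\begin{lemma}
  \label{lem:halfspace}
  Let $v$ be a smooth function and $F$ a smooth vector field, both compactly
  supported in the interior of $T_{J_0}$. Put
  \[
    g \coloneqq \partial_t v - \dv F, \qquad
    b_J \coloneqq \sup_{W_J} \, (t|\nabla v| + |F|).
  \]
  Then for every $\eps>0$ there is $\phi \in BV(\R^{n+1}_+)$ such that
  $|v-\phi| \lesssim \eps$ everywhere and
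  \[
    \iint_{\R^{n+1}_+} |\nabla\phi| \lesssim \|g\|_{L^1}
    + \frac{1}{\eps} \sum_J b_J^2 |J|.
  \]
\end{lemma}

\begin{proof}
  \textbf{Part 1: A martingale with drift.} Set
  $a_J \coloneqq |J|^{-1} \iint_{T_J} g$. Then $a_{J_0} = 0$ and
  \begin{equation}
    \label{eq:drift}
    \sum_{J' \colon \widehat{J'} = J} (a_{J'} - a_J)|J'| = -\iint_{W_J} g.
  \end{equation}
  Let $e_J \coloneqq |J|^{-1} \sum b_{J'}|J'|$, where the sum runs over the cubes
  $J' \subset J$ that touch $\partial J$, including $J$ itself. The top and the
  sides of $T_J$ are covered by the corresponding sets $\overline{W_{J'}}$, so
  the flux of $F$ through $\partial T_J$ is at most $Ce_J|J|$ in absolute value.
  The divergence theorem gives
  $|a_J - \fint_J v(y,\ell(J)) \, dy| \lesssim e_J$. The oscillation of $v$ on
  $W_J$ is at most $Cb_J \le Ce_J$, and $W_J$ touches $W_{\widehat{J}}$. Hence
  \begin{equation}
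    \label{eq:close}
    |v - a_J| \lesssim e_J \ \text{ on } \overline{W_J}, \qquad
    |a_J - a_{\widehat{J}}| \lesssim e_J + e_{\widehat{J}}.
  \end{equation}
  The cubes $J' \subset J$ of side length $2^{-i}\ell(J)$ that touch
  $\partial J$ have total measure at most $2n2^{-i}|J|$. Applying the
  Cauchy--Schwarz inequality first in $J'$ and then in $i$, we get
  \begin{equation}
    \label{eq:schur}
    \sum_J e_J^2|J| \lesssim \sum_J \sum_{i \ge 0} 2^{-i/2}
    \sum_{\substack{J' \subset J \\ \ell(J') = 2^{-i}\ell(J)}} b_{J'}^2|J'|
    \lesssim \sum_J b_J^2|J|.
  \end{equation}

  \textbf{Part 2: The recursion.} Put $c_{J_0} \coloneqq 0$, and let $c_J$ be the
  point of $[a_J-\eps,a_J+\eps]$ nearest to $c_{\widehat{J}}$. Write
  $w_J \coloneqq a_J - c_J$ and, for $J \ne J_0$,
  $d_J \coloneqq c_J - c_{\widehat{J}}$. Then $|w_J| \le \eps$. If $d_J \ne 0$,
  then $c_J$ is the endpoint of the interval facing $c_{\widehat{J}}$, so in all
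  cases $w_Jd_J = \eps|d_J|$. Squaring the identity
  $w_J + d_J = w_{\widehat{J}} + (a_J - a_{\widehat{J}})$ gives
  \[
    w_J^2 + 2\eps|d_J| \le w_{\widehat{J}}^2
    + 2w_{\widehat{J}}(a_J - a_{\widehat{J}}) + (a_J - a_{\widehat{J}})^2.
  \]
  Multiply by $|J|$ and sum over the first $k$ generations below $J_0$. The terms
  with $w^2$ telescope, and $w_{J_0} = 0$. By \eqref{eq:drift}, the cross terms
  add up to at most $2\eps\|g\|_{L^1}$. Using \eqref{eq:close} and letting
  $k \to \infty$, we obtain
  \begin{equation}
    \label{eq:play}
    \sum_{J \ne J_0} |d_J||J| \lesssim \|g\|_{L^1}
    + \frac{1}{\eps} \sum_J e_J^2|J|.
  \end{equation}

  \textbf{Part 3: The function $\phi$.} We set
  \[
    \phi \coloneqq \sum_{J \ne J_0} d_J 1_{T_J}
    + \sum_{J \colon e_J > \eps} (v - c_J) 1_{W_J}.
  \]
  Both sums are finite, since $a_J = e_J = 0$ for all small $J$. The first sum
  equals $c_J$ on $W_J$, where $|v - c_J| \lesssim \eps + e_J$ by
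  \eqref{eq:close}. So $|v-\phi| \lesssim \eps$ on $W_J$ if $e_J \le \eps$, and
  $\phi = v$ on $W_J$ otherwise. Outside $T_{J_0}$ both functions vanish. A term
  of the first sum has total variation at most $C|d_J||J|$. By
  \eqref{eq:product}, a term of the second has total variation at most
  $C(b_J + \eps + e_J)|J| \lesssim e_J^2|J|/\eps$. The lemma now follows from
  \eqref{eq:play} and \eqref{eq:schur}.
\end{proof}

\section{Construction of the approximating function}

\subsection{Constructing the function over one tree}
\label{sec:onetree}

For a tree $\Tc$, let $\Fc_\Tc$ be the collection of Whitney cubes $I$ with
$Q_I \in \Tc \setminus \partial\Tc$, and let $G_\Tc$ be their union.

\begin{proposition}
  \label{prop:tree}
  Suppose that $\Tc$ is a finite tree contained in one regime, and that
  $|u| \le 1$ on $3I$ for every $I \in \Fc_\Tc$. Then for every $\eps \in (0,1)$
  there is $\varphi_\Tc \in BV(\R^{n+1})$, vanishing outside $G_\Tc$, such that
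  \[
    |u - \varphi_\Tc| \le \eps \ \text{ on } G_\Tc \qquad \text{and} \qquad
    \iint_{\R^{n+1}} |\nabla\varphi_\Tc| \lesssim \frac{1}{\eps} \ell(Q(\Tc))^n.
  \]
\end{proposition}

\begin{proof}
  We rescale so that $\ell(Q(\Tc)) = 1$, and choose coordinates in which the
  graph of the regime is $\Sigma = \{(y,\gamma(y)) \colon y \in \R^n\}$, with
  $|\nabla\gamma| \le 1$. By Theorem \ref{thm:corona}(b),
  $\dist(I,\Sigma) \lesssim \ell(I)$ for $I \in \Fc_\Tc$. We may assume that
  $0 \in \Sigma$ and that all the cubes $4I$, $I \in \Fc_\Tc$, lie in a ball
  $B(0,C)$.

  \textbf{Part 1: Reduction to one side of the graph.} Let
  $I \in \partial\Fc_\Tc$ have the neighbor $I' \notin \Fc_\Tc$. By (N1) we have
  $Q_{I'} \in \Tc$, and hence $Q_{I'} \in \partial\Tc$. Lemma
  \ref{lem:boundary} therefore gives $\|\partial\Fc_\Tc\| \lesssim 1$.

  Split $\Fc_\Tc$ into $\Fc_0$, $\Fc_+$ and $\Fc_-$, according to whether $3I$
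  meets $\Sigma$, lies above it or lies below it. For $I \in \Fc_0$ we have
  $\ell(I)^n \lesssim \Hc^n(\Sigma \cap 4I)$, so $\|\Fc_0\| \lesssim 1$ by
  bounded overlap. On these cubes we set $\varphi_\Tc \coloneqq u$, which by
  \eqref{eq:onecube} adds at most $C$ to the total variation. No cube of $\Fc_+$
  is a neighbor of a cube of $\Fc_-$, so
  \[
    \|\partial\Fc_\pm\| \lesssim \|\partial\Fc_\Tc\| + \|\Fc_0\| \lesssim 1.
  \]
  By symmetry it suffices to construct the function on the union $G$ of the
  cubes of $\Fc \coloneqq \Fc_+$. If $I \in \Fc \setminus \partial\Fc$, then
  $3I \subset G$. In particular,
  $\Hc^n(\partial G) \lesssim \|\partial\Fc\| \lesssim 1$.

  Choose smooth functions $0 \le \theta_I \le 1$ supported in $2I$, with
  $\theta_I = 1$ on $I$ and $|\nabla\theta_I| \lesssim 1/\ell(I)$, and put
  $\psi \coloneqq 1 - \prod_{I \in \Fc}(1-\theta_I)$. Then $\psi = 1$ on $G$ and
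  $\psi$ is supported in $\bigcup_{I \in \Fc} 2I$. On $2I$ we have
  $|\nabla\psi| \lesssim 1/\ell(I)$ if $I \in \partial\Fc$, and $\nabla\psi = 0$
  if $I \in \Fc \setminus \partial\Fc$. Hence $\iint |\nabla\psi| \lesssim 1$.

  \textbf{Part 2: Flattening.} Fix a nonnegative $\eta \in C_0^\infty(\R^n)$,
  supported in the unit ball and of integral $1$. With
  $\eta_t \coloneqq t^{-n}\eta(\cdot/t)$, set
  \[
    h(y,t) \coloneqq 2t + (\eta_t * \gamma)(y), \qquad
    \rho(y,t) \coloneqq (y,h(y,t)).
  \]
  Then $|\nabla_y h| \le 1$ and $1 \le \partial_t h \le 3$. So $\rho$ is a smooth
  bi-Lipschitz map of $\R^{n+1}_+$ onto the region above $\Sigma$, and
  $t \approx \dist(\rho(y,t),\Sigma)$. For $I \in \Fc$ it follows that
  $t \approx \ell(I)$ on $\rho^{-1}(2I)$. All these sets are compactly contained
  in the interior of $T_{J_0}$ for a cube $J_0$ with $\ell(J_0) \approx 1$. Each
  entry of $t\nabla^2h$ has the form $\zeta_t * \nabla\gamma$, where $\zeta$ is a
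  fixed vector-valued test function of mean zero. On $T_{J_0}$ this depends only
  on the restriction of $\nabla\gamma$ to $3J_0$, so Plancherel's theorem gives
  \begin{equation}
    \label{eq:plancherel}
    \iint_{T_{J_0}} t|\nabla^2h|^2 \, dy \, dt
    \lesssim \int_{3J_0} |\nabla\gamma|^2 \, dy \lesssim 1.
  \end{equation}

  Let $U \coloneqq u \circ \rho$ and $\Psi \coloneqq \psi \circ \rho$. On the
  support of $\Psi$ we have $|U| + t|\nabla U| \lesssim 1$, by
  \eqref{eq:onecube}. Write $\rho^{-1}(y,s) = (y,\tau(y,s))$ and
  \[
    \alpha \coloneqq |\nabla\tau|^2 \circ \rho
    = \frac{1+|\nabla_yh|^2}{(\partial_th)^2} \approx 1, \qquad
    \beta \coloneqq (\nabla_y\tau) \circ \rho = -\frac{\nabla_yh}{\partial_th}.
  \]
  The quantities $|\nabla\alpha|$, $|\nabla\beta|$ and
  $|\Delta\tau| \circ \rho$ are at most $C|\nabla^2h|$. By the chain rule, the
  equation $\Delta u = 0$ becomes
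  \[
    \Delta_yU + 2\beta \cdot \nabla_y\partial_tU + \alpha \, \partial_t^2U
    = -(\Delta\tau \circ \rho) \, \partial_tU.
  \]
  Consequently, the vector field
  $V \coloneqq \big(\alpha^{-1}(\nabla_yU + 2\beta \, \partial_tU), \,
  \partial_tU\big)$ satisfies
  \begin{equation}
    \label{eq:V}
    |V| \lesssim |\nabla U|, \qquad
    |\dv V| \lesssim |\nabla^2h||\nabla U|, \qquad
    V \cdot \nabla U = \alpha^{-1}|\nabla u|^2 \circ \rho \approx |\nabla U|^2.
  \end{equation}

  \textbf{Part 3: The energy estimate.} We will apply Lemma
  \ref{lem:halfspace} to $v \coloneqq \Psi U$ and $F \coloneqq t\Psi V$. The last
  component of $V$ is $\partial_tU$, so the terms $\Psi\,\partial_tU$ cancel in
  \[
    g = \partial_tv - \dv F
    = U\partial_t\Psi - t\nabla\Psi \cdot V - t\Psi\dv V.
  \]
  Let $\Ec \coloneqq \iint t\Psi|\nabla U|^2$, which is finite. Since
  $\iint |\nabla\Psi| \lesssim 1$, the estimates \eqref{eq:V} and
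  \eqref{eq:plancherel} and the Cauchy--Schwarz inequality give
  $\|g\|_{L^1} \lesssim 1 + \Ec^{1/2}$. On the other hand, \eqref{eq:V} and
  integration by parts yield
  \[
    \Ec \approx \iint F \cdot \nabla U = \iint Ug - \iint U\partial_t(\Psi U)
    = \iint Ug - \frac12 \iint U^2\partial_t\Psi \lesssim 1 + \Ec^{1/2}.
  \]
  Thus $\Ec \lesssim 1$ and $\|g\|_{L^1} \lesssim 1$.

  \textbf{Part 4: Conclusion.} For $I \in \Fc$, let $s_I$ be the supremum of
  $t|\nabla v| + |F|$ over $\rho^{-1}(2I)$. We always have $s_I \lesssim 1$. If
  $I \notin \partial\Fc$, then $3I \subset G$, so $\Psi = 1$ and
  $t \approx \ell(I)$ on $\rho^{-1}(3I)$. In that case the mean value property of
  $\nabla u$ gives
  \[
    s_I^2\ell(I)^n \lesssim \ell(I)^{n+2} \sup_{2I} |\nabla u|^2
    \lesssim \ell(I) \iint_{3I} |\nabla u|^2
    \lesssim \iint_{\rho^{-1}(3I)} t\Psi|\nabla U|^2.
  \]
  The sets $\rho^{-1}(2I)$ cover the supports of $v$ and $F$. Each of them meets
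  boundedly many $W_J$, all with $\ell(J) \approx \ell(I)$. Therefore
  \[
    \sum_J b_J^2|J| \lesssim \sum_{I \in \Fc} s_I^2\ell(I)^n
    \lesssim \|\partial\Fc\| + \Ec \lesssim 1.
  \]
  Lemma \ref{lem:halfspace}, applied with a small multiple of $\eps$, provides
  $\phi$ with $|v-\phi| \le \eps$ and $\iint |\nabla\phi| \lesssim 1/\eps$. In
  particular $|\phi| \le 2$. The function $(\phi \circ \rho^{-1})1_G$ is within
  $\eps$ of $u$ on $G$. By \eqref{eq:product}, its total variation is at most
  $C/\eps + 2\Hc^n(\partial G) \lesssim 1/\eps$.
\end{proof}

\subsection{Constructing the function in a ball}

We exhaust $\Omega$ by the open sets
$\Omega_j \coloneqq \{X \colon |X|<j, \ \delta(X)>1/j\}$, $j \ge 1$.

\begin{proposition}
  \label{prop:ball}
  For every ball $B$ centered on $E$ and every $j$, there is
  $\phi \in BV(\R^{n+1})$ such that $|u-\phi| \le \eps m$ on $2B \cap \Omega_j$
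  and $\iint_{\R^{n+1}} |\nabla\phi| \lesssim \Theta(B)/\eps$.
\end{proposition}

\begin{proof}
  Let $\Ic$ be the finite collection of Whitney cubes that meet
  $2B \cap \Omega_j$. Apply Lemma \ref{lem:trees} ii) with $s$ so small that
  $\Qc$ contains all neighbors of $Q_I$ for all $I \in \Ic$.

  Let $\Tc$ be one of the resulting trees and $I \in \Fc_\Tc$. All neighbors of
  $Q_I$ belong to $\Tc$. So $m = \lambda_\Tc/2$ on $I$ and, by \eqref{eq:m},
  $|u| \le \lambda_\Tc$ on $3I$. We apply Proposition \ref{prop:tree} to
  $u/\lambda_\Tc$ and $\eps/2$ and multiply the result by $\lambda_\Tc$. This
  gives a function $\varphi_\Tc$ that vanishes outside $G_\Tc$ and satisfies
  \[
    |u-\varphi_\Tc| \le \eps m \ \text{ on } G_\Tc, \qquad
    \iint |\nabla\varphi_\Tc| \lesssim \frac{1}{\eps} \lambda_\Tc \,
    \ell(Q(\Tc))^n.
  \]
  If $\lambda_\Tc = 0$, we take $\varphi_\Tc = 0$. Let $\Ic'$ consist of the
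  cubes of $\Ic$ that belong to no $\Fc_\Tc$, and set
  \[
    \phi \coloneqq \sum_\Tc \varphi_\Tc + \sum_{I \in \Ic'} u1_I.
  \]
  The sets $G_\Tc$ and the cubes of $\Ic'$ are pairwise disjoint and cover
  $2B \cap \Omega_j$, so $|u-\phi| \le \eps m$ there.

  If $I \in \Ic'$, then $Q_I$ lies in the boundary of its tree. By \eqref{eq:m},
  there is $P \sim Q_I$ with $\sup_{3I}|u| \le \lambda(P)$. We may assume that $P$
  also lies in the boundary of its tree. This is automatic if $P$ and $Q_I$
  belong to different trees, and otherwise we replace $P$ by $Q_I$. Each $P$ is
  chosen for boundedly many $I$. By \eqref{eq:onecube} and Lemmas
  \ref{lem:boundary} and \ref{lem:trees},
  \[
    \iint |\nabla\phi| \lesssim \sum_\Tc \lambda_\Tc
    \Big( \frac{1}{\eps}\ell(Q(\Tc))^n + \|\partial\Tc\| \Big)
    \lesssim \frac{1}{\eps}\Theta(B). \qedhere
  \]
\end{proof}

\subsection{From local to global}
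\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Call $f \in BV(\Omega_j)$ \emph{admissible} if $|u-f| \le \eps m$ almost
  everywhere in $\Omega_j$. The function $u$ is admissible, so we may choose an
  admissible $\varphi_j$ whose total variation in $\Omega_j$ is within $1/j$ of
  the infimum over all admissible functions.

  Fix $B = B(x,r)$ with $x \in E$, and let $\phi$ be given by Proposition
  \ref{prop:ball}. Take $\chi \in C_0^\infty(2B)$ with $0 \le \chi \le 1$,
  $\chi = 1$ on $B$ and $|\nabla\chi| \le 2/r$. The function
  $f \coloneqq \chi\phi + (1-\chi)\varphi_j$ is admissible and, as measures on
  $\Omega_j$,
  \[
    |\nabla f| \le \chi|\nabla\phi| + (1-\chi)|\nabla\varphi_j|
    + 2\eps m|\nabla\chi|.
  \]
  We insert this in
  $\iint_{\Omega_j} |\nabla\varphi_j| \le \iint_{\Omega_j} |\nabla f| + 1/j$ and
  cancel the finite term $\iint_{\Omega_j} (1-\chi)|\nabla\varphi_j|$. By Lemma
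  \ref{lem:trees} i),
  \begin{equation}
    \label{eq:comparison}
    \iint_{B \cap \Omega_j} |\nabla\varphi_j|
    \le \iint_{\R^{n+1}} |\nabla\phi|
    + \frac{4\eps}{r} \iint_{2B \cap \Omega} m \, dY + \frac1j
    \le \frac{C}{\eps}\Theta(B) + \frac1j.
  \end{equation}
  This holds for every $B$ and every $j$. Since also
  $|\varphi_j| \le |u| + m$, the sequence $(\varphi_j)$ is bounded in $BV$ on
  each open set compactly contained in $\Omega$, once $j$ is large. A
  subsequence therefore converges in $L^1_\loc(\Omega)$ and almost everywhere to
  some $\varphi \in BV_\loc(\Omega)$.

  After setting $\varphi \coloneqq u$ on a null set, we have
  $|u-\varphi| \le \eps m$ everywhere in $\Omega$. Hence
  $N_*(u-\varphi) \le \eps N_*u$ by \eqref{eq:m}. Finally,
  \eqref{eq:comparison} and lower semicontinuity give
  \[
    \frac{1}{r^n} \iint_{B(x,r) \cap \Omega} |\nabla\varphi|
    \lesssim \frac{1}{\eps} \fint_{\Delta(x,Ar)} N_*u \, d\sigma
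    \le \frac{1}{\eps} M(N_*u)(x)
  \]
  for all $x \in E$ and $r>0$.
\end{proof}

\begin{thebibliography}{HMM19}

\bibitem[BT19]{BT} S.~Bortz and O.~Tapiola, \emph{$\eps$-approximability of
harmonic functions in $L^p$ implies uniform rectifiability}, Proc. Amer. Math.
Soc. \textbf{147} (2019), 2107--2121.

\bibitem[Chr90]{Ch} M.~Christ, \emph{A $T(b)$ theorem with remarks on analytic
capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990),
601--628.

\bibitem[CMS85]{CMS} R.~Coifman, Y.~Meyer and E.~M.~Stein, \emph{Some new
function spaces and their applications to harmonic analysis}, J. Funct. Anal.
\textbf{62} (1985), 304--335.

\bibitem[Dah80]{Da1} B.~Dahlberg, \emph{Approximation of harmonic functions},
Ann. Inst. Fourier \textbf{30} (1980), no.~2, 97--107.

\bibitem[Dah86]{Da2} B.~Dahlberg, \emph{Poisson semigroups and singular
integrals}, Proc. Amer. Math. Soc. \textbf{97} (1986), 41--48.

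\bibitem[DPP07]{DPP} M.~Dindo\v{s}, S.~Petermichl and J.~Pipher, \emph{The $L^p$
Dirichlet problem for second order elliptic operators and a $p$-adapted square
function}, J. Funct. Anal. \textbf{249} (2007), 372--392.

\bibitem[DS91]{DS1} G.~David and S.~Semmes, \emph{Singular integrals and
rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens}, Ast\'erisque
\textbf{193} (1991).

\bibitem[DS93]{DS2} G.~David and S.~Semmes, \emph{Analysis of and on uniformly
rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem[EG92]{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem[Gar81]{Ga} J.~Garnett, \emph{Bounded analytic functions}, Academic
Press, 1981.

\bibitem[G\L13]{GL} R.~Ghomrasni and R.~\L ochowski, \emph{The play operator,
the truncated variation and the generalisation of the Jordan decomposition},
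arXiv:1311.6405.

\bibitem[GMT18]{GMT} J.~Garnett, M.~Mourgoglou and X.~Tolsa, \emph{Uniform
rectifiability from Carleson measure estimates and $\eps$-approximability of
bounded harmonic functions}, Duke Math. J. \textbf{167} (2018), 1473--1524.

\bibitem[HMM16]{HMM1} S.~Hofmann, J.~M.~Martell and S.~Mayboroda, \emph{Uniform
rectifiability, Carleson measure estimates, and approximation of harmonic
functions}, Duke Math. J. \textbf{165} (2016), 2331--2389.

\bibitem[HMM19]{HMM2} S.~Hofmann, J.~M.~Martell and S.~Mayboroda,
\emph{Transference of scale-invariant estimates from Lipschitz to
non-tangentially accessible to uniformly rectifiable domains},
arXiv:1904.13116.

\bibitem[HR18]{HR} T.~Hyt\"onen and A.~Ros\'en, \emph{Bounded variation
approximation of $L_p$ dyadic martingales and solutions to elliptic equations},
J. Eur. Math. Soc. \textbf{20} (2018), 1819--1850.

\bibitem[HT20]{HT} S.~Hofmann and O.~Tapiola, \emph{Uniform rectifiability and
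$\eps$-approximability of harmonic functions in $L^p$}, Ann. Inst. Fourier
\textbf{70} (2020), no.~4, 1595--1638; arXiv:1710.05528.

\bibitem[JK26]{JK} D.~Jerison and C.~Kenig, \emph{The homogeneous and
inhomogeneous Dirichlet problem}, arXiv:2602.19551.

\bibitem[KKPT00]{KKPT} C.~Kenig, H.~Koch, J.~Pipher and T.~Toro, \emph{A new
approach to absolute continuity of elliptic measure, with applications to
non-symmetric equations}, Adv. Math. \textbf{153} (2000), 231--298.

\bibitem[KP01]{KP} C.~Kenig and J.~Pipher, \emph{The Dirichlet problem for
elliptic equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

\bibitem[\L oc17]{Lo} R.~\L ochowski, \emph{Quadratic variation of c\`adl\`ag
semimartingales as a.s.\ limit of the normalized truncated variations},
arXiv:1708.00732.

\bibitem[Ste70]{St} E.~M.~Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton Univ. Press, 1970.

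\bibitem[Var78]{Va} N.~Th.~Varopoulos, \emph{A remark on functions of bounded
mean oscillation and bounded harmonic functions}, Pacific J. Math. \textbf{74}
(1978), 257--259.

\end{thebibliography}

\end{document}
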